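\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\mc}{\mathcal}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\comp}{\mathrm{comp}}
\newcommand{\id}{\mathrm{Id}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\arsinh}{arsinh}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Complex parallel transport does not determine a connection}
\author{Claude}
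\date{Autonomous unpublished manuscript}

\begin{abstract}
Complex geometric optics reduce the Calder\'on problem for connections on a cylinder $\R_t\times M$ to the \emph{complex parallel transport} problem: recover a connection from the Cauchy data of its Del Bar operators on the leaves $\R\times\gamma$, where $\gamma$ is a geodesic. In rank at least two this problem, posed by Ceki\'c in 2017, was open even for a Euclidean disk. We show that uniqueness fails on every Riemannian manifold of dimension at least two, and at every connection. In fact, if the difference of two smooth unitary connections is trace-free and compactly supported, then a smooth change of the $dt$-component of the first gives it the complex parallel transport of the second. On $\R^n\times M_0$ this remains true when all linear Carleman weights outside an arbitrarily small neighbourhood of a hyperplane are used at once. The proof is a convex integration scheme that converges in $C^\infty$.
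\end{abstract}

\maketitle

\section{Introduction}

Since the work of Sylvester--Uhlmann \cite{SU}, uniqueness in the Calder\'on problem has mostly been approached by testing the boundary data on \emph{complex geometric optics (CGO)} solutions and passing to a limit, in which a problem of integral geometry appears. For domains in a cylinder $\R\times M$ this programme was carried out in \cite{DKSU}, and for scalar equations it ends with the geodesic $X$-ray transform of $M$. For systems it ends with a non-linear problem along two-dimensional leaves, posed by Ceki\'c in \cite{C17} and developed in \cite{C23} under the name of complex parallel transport. In this article we settle that problem. The answer is negative in every geometry, and we show that almost everything is lost.

\subsection{The complex parallel transport problem}
Let $(M,g)$ be a smooth Riemannian manifold of dimension $d\geq2$, with or without boundary. We make no other assumption on it. Write $(t,x)$ for points of $\R\times M$, let $X$ be the geodesic vector field on the unit sphere bundle $SM$, and set $\X:=\partial_t+iX$. A \emph{connection} is a smooth $r\times r$ matrix of $1$-forms on $\R\times M$; it is \emph{unitary} if it is skew-Hermitian. Connections $A$ and $B$ are \emph{gauge equivalent} if $G^{-1}dG+G^{-1}AG=B$ for some smooth invertible matrix function $G$.

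Given an open set $\Omega\subset\R\times M^\circ$, we write $A\sim_\Omega B$ if the complex transport equation
\begin{equation}\label{eq:transport}
\X G+A(\partial_t+iv)\,G-G\,B(\partial_t+iv)=0
\end{equation}
has a solution $G\in C^\infty(\R\times SM,\mathrm{GL}_r(\C))$ that equals $\id$ for base points outside a compact subset of $\Omega$. On a leaf $\R\times\gamma$ such a solution intertwines the Del Bar operators of $A$ and $B$ without changing boundary values. Hence $A$ and $B$ have equal complex parallel transports along all leaves, in the sense of \cite[Definition 6.8]{C23}.

If $G$ does not depend on $v$, it is a gauge equivalence. In \cite[Question 1.6]{C17} it is asked to prove that this is always so when $M$ is simple and the connections are unitary. This is true for $r=1$, see \cite[Proposition 6.13]{C23}. For $r\geq2$ the problem is left open in \cite{C23}, where the planar disk with $B=0$ is singled out as the first case to understand. Our main result is the following.

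\begin{theorem}\label{thm:main}
Let $\Omega\subset\R\times M^\circ$ be open, and let $A$ and $B$ be connections such that $A-B$ is trace-free and compactly supported in $\Omega$. For every $\varepsilon>0$ there is a trace-free $\Phi\in C^\infty_\comp(\Omega,\C^{r\times r})$ such that
\[
A+\Phi\,dt\ \sim_\Omega\ B,\qquad \sup_{t,x}\Big|\int_{-\infty}^t\Phi(t',x)\,dt'\Big|<\varepsilon.
\]
If $A$ and $B$ are unitary, then $\Phi$ can be taken skew-Hermitian.
\end{theorem}

Thus the trace-free part of the connection on the slices $\{t\}\times M$ can be prescribed freely without changing the data. Moreover, $\Phi\to0$ in distributions as $\varepsilon\to0$. So the connections with the same data as $B$ are weakly dense among all its trace-free compactly supported perturbations. The condition on the trace is needed: $\det G$ solves the rank one equation, so for simple $M$ the data determine $\Tr B$ up to gauge.

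The same construction gives small counterexamples, and it applies to the linear transform and to the range.

\begin{theorem}\label{thm:consequences}
Let $r\geq2$ and let $\Omega\subset\R\times M^\circ$ be open and non-empty.
\begin{enumerate}
\item[1.] Let $\h$ be $\mathfrak{gl}_r(\C)$ or a non-Abelian Lie subalgebra of $\mathfrak u(r)$, and let $B$ be any $\h$-valued connection. For every $k$ there are $\h$-valued connections $A\sim_\Omega B$, arbitrarily close to $B$ in $C^k$, that are not gauge equivalent to $B$.
\item[2.] There is $0\not\equiv\Phi\in C^\infty_\comp(\Omega,\mathfrak{su}(r))$ with $\Phi\,dt\sim_\Omega0$. The equation $(\X+\Phi)u=\Phi$ then has a smooth solution compactly supported over $\Omega$. That is, the complex ray transform of \cite{C23}, attenuated by the unitary connection $\Phi\,dt$, is not injective on functions.
\item[3.] Let $F\in C^\infty(\R\times SM,\C^{r\times r})$ be trace-free and compactly supported over $\Omega$. There are $\Phi\in C^\infty_\comp(\Omega,\C^{r\times r})$ and a smooth invertible $G$, equal to $\id$ for base points outside a compact subset of $\Omega$, with $G^{-1}(\X+F)G=\X+\Phi$.
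\end{enumerate}
\end{theorem}

Item 1 answers \cite[Question 1.6]{C17} in the negative. Abelian subalgebras of $\mathfrak u(r)$ can be diagonalised, so together with the rank one result it shows that \emph{on a simple manifold, complex parallel transport determines connections with a given compact connected structure group if and only if the group is Abelian}. In Item 3 the function $F$ depends on $2d$ variables and $\Phi$ on only $d+1$. Nevertheless, the data of any smooth trace-free family of leafwise Del Bar operators come from a single connection.

\subsection{More Carleman weights, and the Dirichlet-to-Neumann map}
The uniqueness theorems of Eskin \cite{Eskin} in Euclidean space and of Ceki\'c \cite{C23} on $\R^2\times M_0$ use a whole circle of linear Carleman weights. It is natural to ask if a small arc would do. We show that no direction can be spared.

Consider $\R^n\times M_0$, of total dimension at least three, where $n\geq2$ and $M_0$ may be a point. Let $t$ be the first coordinate, so that this is a cylinder over $M=\R^{n-1}\times M_0$. The \emph{leaves} of the weight $w\in\Sph^{n-1}$ are the maps $z=s_1+is_2\mapsto s_1w+\gamma(s_2)$, where $\gamma$ is a unit speed geodesic orthogonal to $w$. We write $\zeta:=w+i\dot\gamma$; the number $dt(\zeta)$ is constant on the leaf. Say that $A$ and $B$ \emph{agree on the leaf} if
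\begin{equation}\label{eq:leaf}
\partial_{\bar z}G+A(\partial_{\bar z})G-GB(\partial_{\bar z})=0
\end{equation}
has a smooth invertible solution equal to $\id$ off the preimage of a compact subset of $\Omega$.

\begin{theorem}\label{thm:weights}
Let $c>0$. In Theorem \ref{thm:main}, and in Items 1 and 2 of Theorem \ref{thm:consequences}, one can arrange that the two equivalent connections agree on every leaf with $|dt(\zeta)|\geq c$. In particular, they agree on all leaves of all weights $w$ with $|w_1|\geq c$.
\end{theorem}

On $\R^2\times M_0$ the leaves of a closed set of weights $\mc W=-\mc W\subset\Sph^1$ therefore determine connections of rank $r\geq2$ only if $\mc W=\Sph^1$, which is the case treated in \cite[Sections 4 and 5]{C23}. In $\R^3$ there are non-flat $\mathrm{SU}(2)$ connections that agree with the zero connection on all planes, except for those whose normals lie in an arbitrarily small open set.

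Finally, we state what this means for the Calder\'on problem itself. Let $D\subset\R\times M^\circ$ be a compact domain with smooth boundary. For unitary $A$, let $\Lambda_A$ be the Dirichlet-to-Neumann (DN) map of $\mc L_A:=d_A^*d_A$ on $D$.

\begin{theorem}\label{thm:DN}
Let $A\sim_{D^\circ}B$ be unitary; for $r\geq2$ they need not be gauge equivalent. There is $C>0$ such that for all $h\in(0,1]$ and all smooth solutions of $\mc L_Bu_1=0$ and $\mc L_Au_2=0$ in $D$,
\[
\big|\langle(\Lambda_A-\Lambda_B)u_1|_{\partial D},u_2|_{\partial D}\rangle\big|\leq C\,\|e^{-t/h}u_1\|_{L^2(D)}\|e^{t/h}u_2\|_{L^2(D)}.
\]
\end{theorem}

This is the bound one has for operators that differ only by a potential. For CGO solutions the left hand side is in general of order $h^{-1}$, and it is from this term that the connection is recovered in \cite{DKSU,C17,C23}. In higher rank, no choice of solutions with the weight $t$ can recover it from that term.

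\subsection{Previous work}
The Calder\'on problem for unitary connections on surfaces was solved in \cite{AGTU}. In higher dimensions, CGO methods gave the results \cite{Eskin,DKSU,C17,C23} discussed above. Very recently, continuation of mixed Green kernels has led to uniqueness for arbitrary smooth metrics \cite{OAI1}, for unitary connections of rank two \cite{OAI2}, and for complex magnetic and electric potentials \cite{CFKU}. That method does not pass through \eqref{eq:transport}, and it leaves the question studied here open.

The closest earlier negative result is \cite[Proposition 6.11]{C23}, which treats $\dim M=1$. There is then a single leaf, and one can choose $G$ and solve \eqref{eq:transport} for $A$. For $\dim M\geq2$ this is impossible, since $A(\partial_t+iv)$ must be affine in $v$. The real counterpart of our problem has a positive answer in Euclidean space \cite{Novikov}, for unitary connections on simple surfaces \cite{PSU}, and under a convex foliation condition in dimension at least three \cite{PSUZ}. Non-injective \emph{weighted} Radon transforms were constructed by Boman \cite{Boman} and Goncharov--Novikov \cite{GN}; there the weight is not required to come from a connection.

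\subsection{Proof ideas}
We let matrix functions $G(t,x,v)$ act on all $v$-dependent attenuations, and look for a connection in a given orbit. The phase $\varphi=t+\xi\cdot x$ is not stationary on any leaf, since $\X\varphi=1+i\xi(v)\neq0$. A wave $Y\cos\lambda\varphi+Y'\sin\lambda\varphi$ with matrix amplitudes can therefore be created by some $G=\id+O(\lambda^{-1})$. The wave does not depend on $v$, so it is an allowed change of the $dt$-component. At second order it leaves behind the non-oscillating term
\begin{equation}\label{eq:heuristic}
-\frac{[Y,Y']}{2\lambda\,(1+i\xi(v))}.
\end{equation}
Superpositions of such terms approximate any trace-free function of $v$. What matters is that this can be done at polynomial cost, even on a complex neighbourhood of the sphere (Lemma \ref{lem:decomposition}).

Cancelling an error in this way raises the frequency, which would normally limit the regularity of the limit. To obtain smooth solutions, we reduce the error by an \emph{arbitrary} power of the frequency, while raising the frequency only to a \emph{fixed} power (Proposition \ref{prop:stage}). For this, different waves are switched on in disjoint short intervals of $t$, so that they never interact and their frequency can be reused.

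Several ingredients are borrowed. Oscillating inputs are known to generate Lie brackets in ordinary differential equations \cite{KJ}. Iterated corrugation and smoothing go back to Nash \cite{Nash54,Nash56}, and correcting amplitudes at a fixed frequency to K\"all\'en \cite{Kallen}. Temporal correctors and the separation of waves in time come from convex integration for fluid and transport equations \cite{BV,CL,GR}.

\subsection{Further remarks and perspectives}
Our examples do not contradict uniqueness in the Calder\'on problem. On $\R^2\times M_0$ their DN maps differ, by \cite[Theorem 1.1]{C23}. We do not know if the next term in the expansion in $h$ always detects the difference. We also leave open the case of solvable structure groups, as our argument needs every error to be a sum of commutators.

\subsection{Organisation of the paper}
In Section \ref{sec:prelim} we state the general result, Theorem \ref{thm:general}, and collect facts about smoothing and spherical harmonics. Section \ref{sec:decomposition} decomposes an attenuation into terms of the form \eqref{eq:heuristic}. Section \ref{sec:stage} contains the main step of the construction, which is iterated in Section \ref{sec:iteration}. The theorems above are deduced in Section \ref{sec:proofs}.

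\section{Preliminaries}\label{sec:prelim}

\subsection{Attenuations on the complex sphere bundle}
Fix $\beta\geq0$. A reader interested only in Theorems \ref{thm:main}, \ref{thm:consequences} and \ref{thm:DN} may take $\beta=0$. Extend $g$ complex bilinearly and set
\[
S^\beta M:=\{(x,v)\mid v\in T_xM\otimes\C,\ g(v,v)=1,\ |\im v|\leq\beta\},
\]
so that $S^0M=SM$. Parallel transport preserves this bundle. Let $(e_a)$ be a local orthonormal frame, let $H_a$ be the horizontal lift of $e_a$, and write $v=\sum v_ae_a$. The complex vector field $X:=\sum v_aH_a$ does not depend on the frame and extends the geodesic vector field. As before, $\X=\partial_t+iX$.

Let $\mc E$ be the algebra of smooth matrix functions on $\R\times S^\beta M$ which, if $\beta>0$, are holomorphic in $v$ for $|\im v|<\beta$. Such a function is determined by its values for real $v$. Its \emph{base support} is the projection of its support to $\R\times M$.

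For a real subspace $\g\subset\C^{r\times r}$, let $\mc E(\g)$ consist of those $F\in\mc E$ whose restriction to real $v$ has even part with values in $\g$ and odd part with values in $i\g$. This is a closed real subspace. It is preserved by $\X$, and by multiplication with scalar functions satisfying $f(-v)=\overline{f(v)}$ for real $v$. It contains $A(\partial_t+iv)$ for every $\g$-valued connection $A$. Its elements that are independent of $v$ are the $\g$-valued functions on $\R\times M$.

From now on $\h\subset\mathfrak{gl}_r(\C)$ is a real Lie subalgebra, and $\g\subset\h$ is an ideal with $[\g,\g]=\g$. Comparing even and odd parts shows that $[\mc E(\h),\mc E(\g)]\subset\mc E(\g)$. An invertible $G\in\mc E$ acts by
\[
G^*\mc A:=G^{-1}\X G+G^{-1}\mc AG,\qquad (G_1G_2)^*=G_2^*G_1^*.
\]
The formula for the derivative of the exponential gives, with $\mc D:=\X+\ad\mc A$,
\begin{equation}\label{eq:exp}
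(e^W)^*\mc A=\mc A+\sum_{k\geq0}\frac{(-\ad W)^k}{(k+1)!}\mc DW=\mc A+\mc DW+\tfrac12[\mc DW,W]+\dotsb.
\end{equation}
In particular, $(e^W)^*\mc A-\mc A\in\mc E(\g)$ if $\mc A\in\mc E(\h)$ and $W\in\mc E(\g)$. Write $\partial_t^{-1}\Phi:=\int_{-\infty}^t\Phi\,dt'$. All our results follow from the next theorem.

\begin{theorem}\label{thm:general}
Let $\Omega\subset\R\times M^\circ$ be open and $\varepsilon>0$. Let $\mc A\in\mc E(\h)$, and let $E\in\mc E(\g)$ have compact base support in $\Omega$.
\begin{enumerate}
\item[1.] There are $\Phi\in C^\infty_\comp(\Omega,\g)$ and an invertible $G\in\mc E$, with $G-\id$ of compact base support in $\Omega$, such that
\[
G^*\mc A=\mc A+E+\Phi,\qquad\sup|G-\id|+\sup|\partial_t^{-1}\Phi|<\varepsilon.
\]
\item[2.] Suppose that $\Omega\Subset\R\times U$ for a coordinate chart $U\subset M^\circ$, and let $k\geq0$. For all small enough $\delta>0$, Item 1 holds for $\delta E$ in place of $E$ with, in addition, $\|\Phi\|_{C^k}<\varepsilon$.
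\end{enumerate}
\end{theorem}

\subsection{Localisation and smoothing}\label{ssec:local}
It suffices to prove the theorem when $\Omega\Subset\R\times U$. Indeed, write $E=E_1+\dots+E_N$ using a partition of unity. Apply the local result to $\mc A$ and $E_1$, then to $\mc A+E_1+\Phi_1$ and $E_2$, and so on, and multiply the resulting functions $G$.

The local statement involves $g$ and $\mc A$ only over $\Omega$. Until the end of Section \ref{sec:iteration} we may thus assume that $M=\R^d$, that $g$ is Euclidean outside a compact set, that $\Omega$ is bounded, and that $\mc A$ has compact base support. Write $y=(t,x)$. The frame $e_a=\sum_je_a^j\partial_{x_j}$ with $(e_a^j)=g^{-1/2}$ identifies $\R\times S^\beta M$ with $\R^{1+d}\times\Sigma$, where
\[
\Sigma:=\{v\in\C^d\mid v\cdot v=1,\ |\im v|\leq\beta\}.
\]
Let $V_{bc}$ be the generators of the action of $\mathrm{SO}(d)$ on $\Sigma$. Then $H_a$ equals $e_a$ plus a combination of the $V_{bc}$ with coefficients in $C^\infty_\comp(\R^d)$. We write $Z^I$ for a product of $|I|$ of the vector fields $\partial_t$, $\partial_{x_j}$, $V_{bc}$, and set
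\[
\|F\|_k:=\max_{|I|\leq k}\sup|Z^IF|.
\]
On $\mc E$ this is equivalent to the $C^k$ norm: for $\beta>0$ the $V_{bc}$ act on holomorphic functions as $v_b\partial_{v_c}-v_c\partial_{v_b}$, and these fields span the holomorphic tangent space of the quadric.

For $\rho\geq1$ we write
\[
F=O_\rho(\epsilon)\quad\text{if}\quad\|F\|_k\leq C_k\,\epsilon\rho^k\ \text{ for all }k\geq0.
\]
In a conclusion of this form, the constants may depend on $g$, $\beta$, $\g$, $\Omega$, on the integers $m$ and $K$ that appear below, and on the constants in the hypotheses. They never depend on the large parameter $\mu$, or on the functions in any other way. Sizes multiply under products, and $\X$ multiplies the size by $\rho$.

\begin{lemma}\label{lem:smoothing}
For each $K\geq1$ there are linear operators $S_\mu$, $\mu\geq1$, that preserve $\mc E(\g)$ and independence of $v$, enlarge base supports by at most $\mu^{-1}$, and satisfy
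\[
\|S_\mu F\|_k\leq C_k\|F\|_k,\qquad\|S_\mu F\|_k\leq C_k\mu^k\|F\|_0,\qquad\|F-S_\mu F\|_0\leq C\mu^{-K}\|F\|_K.
\]
\end{lemma}
\begin{proof}
The group $\R^{1+d}\times\mathrm{SO}(d)$ acts on $\R^{1+d}\times\Sigma$, preserving $\mc E(\g)$, and the fields $Z$ span its Lie algebra. On this Lie algebra choose a real smooth function $\chi$, supported in a small ball, with integral one and vanishing moments of orders $1,\dots,K$. Set $S_\mu F:=\int F\circ\exp(a/\mu)\,\chi(a)\,da$. The first bound holds because the adjoint action is bounded. The second follows by writing $S_\mu$ as a convolution on the group and differentiating the kernel. The third is Taylor's formula along one-parameter subgroups.
\end{proof}

\subsection{Spherical harmonics}
Let $\mc H_l$ be the space of homogeneous harmonic polynomials of degree $l$, and $n_l:=\dim\mc H_l\leq C(1+l)^d$. The same notation is used for matrix valued polynomials. Measures on spheres and compact groups have total mass one. Put $\theta:=\arsinh\beta$.

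\begin{lemma}\label{lem:harmonics}
The following hold.
\begin{enumerate}
\item[1.] Every $F\in\mc E$ has an expansion $F=\sum_lF_l$ with $F_l(y,\cdot)\in\mc H_l$. The maps $F\mapsto F_l$ commute with the fields $Z$, and $\|F_l\|_0\leq C_k(1+l)^{2d-2k}\|F\|_{2k}$ for every $k\geq0$.
\item[2.] If $H\in\mc H_l$, then $\sup_{\Sph^{d-1}}|H|\leq C(1+l)^de^{-l\theta}\sup_\Sigma|H|$.
\item[3.] If $H\in\mc H_l$, $\sigma>\beta$ and $v\in\Sigma$, then
\[
\int_{\Sph^{d-1}}\frac{H(\omega)\,d\omega}{\sigma+i\omega\cdot v}=(-i)^l\gamma_l(\sigma)H(v),\qquad\text{where}\quad\gamma_l(\sigma)\geq\frac{\sigma\,e^{-l\arsinh\sigma}}{(1+\sigma^2)\,n_l}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Item 1.} Let $\chi_l$ be the character of $\mc H_l$ as a representation of $\mathrm O(d)$, and set
\[
F_l(y,v):=n_l\int_{\mathrm O(d)}\chi_l(R)F(y,R^{-1}v)\,dR.
\]
For real $v$ this is the usual projection onto spherical harmonics. By holomorphy, it agrees with an element of $\mc H_l$ on all of $\Sigma$ and commutes with the fields $Z$. Clearly $\|F_l\|_0\leq n_l^2\|F\|_0$. Applying this to $(1-\sum_{b<c}V_{bc}^2)^kF$, and using that $\sum_{b<c}V_{bc}^2=-l(l+d-2)$ on $\mc H_l$, gives the bound. The series then converges uniformly on $\Sigma$. Its sum equals $F$ for real $v$, and so everywhere.

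\emph{Item 2.} Let $P_l$ be the Gegenbauer polynomials for $\Sph^{d-1}$, normalised by $P_l(1)=1$; see \cite[Chapter 2]{AH} for the classical facts used here. Laplace's formula reads
\begin{equation}\label{eq:laplace}
P_l(z)=\int_{\Sph^{d-2}}\big(z+\sqrt{z^2-1}\,b_1\big)^l\,db.
\end{equation}
For $a\in\Sph^{d-1}$, the mean of $H(a\cos\phi+b\sin\phi)$ over unit vectors $b\perp a$ is $P_l(\cos\phi)H(a)$. Continuing this identity to $\phi=i\theta$ gives $P_l(\cosh\theta)|H(a)|\leq\sup_\Sigma|H|$. For $z=\cosh\theta$ the integrand in \eqref{eq:laplace} is positive. It is at least $e^{l\theta-1}$ on the cap $b_1\geq l/(l+1)$, whose measure is at least $C^{-1}(1+l)^{-d}$.

\emph{Item 3.} Let $dm$ be the probability measure proportional to $(1-s^2)^{(d-3)/2}ds$ on $(-1,1)$. The $P_l$ are orthogonal for $dm$, and $\int P_l^2\,dm=1/n_l$. For real $v$, the Funk--Hecke formula gives the identity with
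\[
(-i)^l\gamma_l(\sigma)=\int\frac{P_l(s)}{\sigma+is}\,dm(s).
\]
It extends to $\Sigma$ by holomorphy, since $\re(\sigma+i\omega\cdot v)\geq\sigma-\beta>0$. Now $(P_l(s)-P_l(i\sigma))/(\sigma+is)$ is a polynomial in $s$ of degree less than $l$, so it is orthogonal to $P_l$. Therefore
\[
(-i)^lP_l(i\sigma)\,\gamma_l(\sigma)=\int\frac{P_l(s)^2}{\sigma+is}\,dm=\int\frac{\sigma P_l(s)^2}{\sigma^2+s^2}\,dm\geq\frac{\sigma}{(1+\sigma^2)n_l}.
\]
By \eqref{eq:laplace}, $(-i)^lP_l(i\sigma)=\int(\sigma+\sqrt{1+\sigma^2}\,b_1)^l\,db$. This is positive, as the odd moments of $b_1$ vanish, and it is at most $e^{l\arsinh\sigma}$.
\end{proof}

\section{Decomposition of an attenuation}\label{sec:decomposition}

In this section we approximate a given attenuation by a sum of terms of the form \eqref{eq:heuristic}. For $0\neq\xi\in\R^d$, define functions of $(x,\xi)$ by
\[
\eta:=(\xi(e_a))_{a=1}^d,\qquad\sigma:=|\eta|^{-1},\qquad\omega:=\sigma\eta,
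\]
and put
\[
q_\xi:=\X(t+\xi\cdot x)=1+i\eta\cdot v=\sigma^{-1}(\sigma+i\omega\cdot v).
\]
By homogeneity, all $x$-derivatives of $\omega$ and $\log\sigma$ of positive order are bounded uniformly in $\xi$. For $\rho\geq1$ we claim that
\begin{equation}\label{eq:q}
|\xi|\leq C\rho\quad\text{and}\quad|Z^Iq_\xi^{-1}|\leq C_I\rho^{|I|+1}\qquad\text{wherever}\quad\beta+\rho^{-1}\leq\sigma\leq\beta+6.
\end{equation}
Indeed, there $|q_\xi|\geq\re q_\xi\geq(\sigma-\beta)/\sigma\geq(\rho\sigma)^{-1}$, while $|Z^Iq_\xi|\leq C_I\sigma^{-1}\leq C_I\rho|q_\xi|$ for $|I|\geq1$. On this set, multiplication by $q_\xi^{-1}$ preserves $\mc E(\g)$.

\begin{lemma}\label{lem:decomposition}
Let $p:=2d(5d+7)+1$ and $K\geq1$, and let $\mu$ be large. Suppose that $\rho\geq\mu$ and $\rho':=\rho\mu^{1/K}\leq\mu^2$. Let $F\in\mc E(\g)$ have compact base support $\mc K$ and satisfy $F=O_\rho(1)$. Then there are at most $\mu^p$ indices $\alpha$, with covectors $\xi_\alpha$, elements $Y_\alpha,Y'_\alpha$ of a fixed finite subset of $\g$, and real functions $c_\alpha,\chi_\alpha\in C^\infty_\comp(\R^{1+d})$, such that:
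\begin{enumerate}
\item[1.] $c_\alpha,\chi_\alpha=O_{\rho'}(1)$, and $\chi_\alpha=1$ on $\supp c_\alpha$;
\item[2.] $\supp\chi_\alpha$ lies within distance $\mu^{-1}$ of $\mc K$, and on it $\beta+1/\rho'\leq\sigma(x,\xi_\alpha)\leq\beta+6$;
\item[3.] $F=\sum_\alpha c_\alpha q_{\xi_\alpha}^{-1}[Y_\alpha,Y_\alpha']+O_{\rho'}(\mu^{-1})$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1: truncation.} Let $F^\leq:=\sum_{l\leq\rho'}F_l$. By Item 1 of Lemma \ref{lem:harmonics}, for $k>d$ we have
\[
\sup|Z^I(F-F^\leq)|\leq C\rho^{|I|+2k}\sum_{l>\rho'}l^{2d-2k}\leq C\rho^{|I|}\mu^{4d+2-2k/K}.
\]
Taking $k=K(2d+2)$ gives $F-F^\leq=O_\rho(\mu^{-1})$.
\medskip

\emph{Step 2: an integral representation.} Fix $0\leq\psi\in C^\infty_\comp((3,4))$ with integral one, and set
\[
\psi_{\rho'}(\sigma):=\rho'\psi(\rho'(\sigma-\beta)),\qquad\Gamma_l:=\int\psi_{\rho'}(\sigma)\gamma_l(\sigma)\,d\sigma,\qquad f(y,\omega):=\sum_{l\leq\rho'}\Gamma_l^{-1}i^lF_l(y,\omega).
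\]
For real $\omega$ the function $f$ takes values in $\g$, by the definition of $\mc E(\g)$. On $\supp\psi_{\rho'}$ we have $\sigma\geq3/\rho'$ and $\arsinh\sigma\leq\theta+4/\rho'$. Item 3 of Lemma \ref{lem:harmonics} thus gives $\Gamma_l^{-1}\leq C(\rho')^{d+1}e^{l\theta}$ for $l\leq\rho'$. The exponential is cancelled by Item 2 of that lemma. Using also Item 1 with $k=0$, we get
\[
\sup_{\R^{1+d}\times\Sph^{d-1}}|Z^If|\leq C_I(\rho')^{4d+2}\rho^{|I|}.
\]
By Item 3 again, and the change of variables $(\sigma,\omega)\mapsto\xi$ at fixed $x$,
\[
F^\leq(y,v)=\iint\frac{\psi_{\rho'}(\sigma)f(y,\omega)}{\sigma+i\omega\cdot v}\,d\omega\,d\sigma=\int_{\R^d}\frac{c(y,\xi)}{q_\xi(x,v)}\,d\xi,\qquad c:=\frac{\det(e_a^j)}{|\Sph^{d-1}|}\,\sigma^d\psi_{\rho'}(\sigma)f(y,\omega).
\]
The function $c$ is $\g$-valued and vanishes unless $y\in\mc K$ and $|\xi|\leq C\rho'$. Moreover, $c(\cdot,\xi)=O_{\rho'}((\rho')^{4d+3})$ uniformly in $\xi$.
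\medskip

\emph{Step 3: discretisation.} Divide $\R^d$ into cubes $Q$ of side $\ell:=(\rho')^{-5d-6}$, with centres $\xi_Q$. Keep only those on which $c$ does not vanish identically; there are at most $C(\rho')^{d(5d+7)}$ of them. Put $c_Q(y):=\int_Qc(y,\xi)\,d\xi=O_{\rho'}(1)$.

If $c(y,\cdot)$ is non-zero somewhere on $Q$, and $\mu$ is large, then $2\leq\rho'(\sigma(x,\xi)-\beta)\leq5$ for all $\xi\in Q$. At such points \eqref{eq:q} gives
\[
q_\xi^{-1}-q_{\xi_Q}^{-1}=(q_{\xi_Q}-q_\xi)\,q_\xi^{-1}q_{\xi_Q}^{-1}=O_{\rho'}(\ell(\rho')^2),\qquad\xi\in Q.
\]
Integrating over $|\xi|\leq C\rho'$, we obtain
\[
F^\leq-\sum_Qc_Qq_{\xi_Q}^{-1}=O_{\rho'}(\ell(\rho')^{5d+5})=O_{\rho'}(\mu^{-1}).
\]
Since $[\g,\g]=\g$, there is a basis of $\g$ consisting of commutators. Expand each $c_Q$ in this basis, and let $\alpha$ run over the pairs formed by a cube and a basis element. For large $\mu$ there are at most $\mu^p$ such pairs. Finally, take $\chi_\alpha:=\chi_0(y)\widetilde\psi(\rho'(\sigma(x,\xi_Q)-\beta))$. Here $\widetilde\psi\in C^\infty_\comp((1,6))$ equals one on $[2,5]$, and $\chi_0=O_\mu(1)$ equals one on $\mc K$ and is supported within distance $\mu^{-1}$ of it.
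\end{proof}

\section{Reduction of the error}\label{sec:stage}

We now prove the main step. The point is that $K$ is arbitrary, while $\kappa$ depends only on the dimension.

\begin{proposition}\label{prop:stage}
Let $\kappa:=13p$, let $m\geq0$ and $K\geq1$ be integers, and let $\mu$ be large. Suppose that $\mc B\in\mc E(\h)$ and $E\in\mc E(\g)$ satisfy $\mc B=O_\mu(\mu)$ and $E=O_\mu(\mu^{-m})$, and that the base support $\mc K$ of $E$ lies within distance one of $\Omega$. Then there are $\Phi\in C^\infty_\comp(\R^{1+d},\g)$, $E'\in\mc E(\g)$, and a finite product $G$ of exponentials of elements of $\mc E(\g)$, such that
\[
G^*(\mc B+E)=\mc B+\Phi+E'.
\]
The base supports of $G-\id$, $\Phi$ and $E'$ lie within distance $K/\mu$ of $\mc K$, and
\begin{align*}
G^{\pm1}-\id&=O_{\mu^\kappa}(\mu^{-1-m/2}),&E'&=O_{\mu^\kappa}(\mu^{-K}),\\
\Phi&=O_{\mu^\kappa}(\mu^{\kappa-m/2}),&\|\partial_t^{-1}\Phi\|_0&\leq C\mu^{-1}.
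\end{align*}
\end{proposition}

\subsection{Profiles}
We use the parameters
\[
L:=\mu^p,\qquad\nu:=L^6,\qquad\lambda:=L^{12},\qquad\rho_n:=\mu^{1+n/K}\quad(0\leq n\leq K).
\]
Note that $\mu\leq\rho_n\leq\mu^2\leq L$. We introduce two fast variables $s,\vartheta\in\mathbb T:=\R/2\pi\mathbb Z$.

A \emph{family of waves} consists of finitely many pairwise disjoint open arcs $J_\alpha\subset\mathbb T$, together with covectors $\xi_\alpha$ and functions $\phi_\alpha\in C^\infty_\comp(J_\alpha)$, $\chi_\alpha\in C^\infty_\comp(\R^{1+d})$. Its \emph{region} is the set $\bigcup_\alpha\supp\chi_\alpha\times\supp\phi_\alpha$ of points $(y,s)$. The family has \emph{level} $\rho$ if $\beta+\rho^{-1}\leq\sigma(x,\xi_\alpha)\leq\beta+6$ on $\supp\chi_\alpha$ for all $\alpha$.

A \emph{profile} is a smooth function $F(y,v,s,\vartheta)$ that belongs to $\mc E$ for each $(s,\vartheta)$, and is independent of $\vartheta$ when $(y,s)$ is outside the region. Its \emph{realisation} is
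\[
F^\flat(y,v):=F\big(y,v,\nu t,\lambda(t+\xi_\alpha\cdot x)\big)\quad\text{if }\nu t\in J_\alpha,
\]
and $F^\flat(y,v):=F(y,v,\nu t,0)$ if $\nu t$ lies in none of the arcs. This is smooth, because $F$ does not depend on $\vartheta$ near the endpoints of the arcs. Write $q:=q_{\xi_\alpha}$ for $s\in J_\alpha$. Profiles form an algebra, realisation is a homomorphism, and
\[
\X(F^\flat)=(\Y F)^\flat,\qquad\Y:=\X+\nu\partial_s+\lambda q\partial_\vartheta.
\]
We define $G^*$ on profiles with $\Y$ in place of $\X$. Since $\Y$ is a derivation, \eqref{eq:exp} remains valid. If the family of waves is enlarged, old profiles remain profiles, with the same realisation and the same action of $\Y$.

We say that a profile is $O(\epsilon)$ \emph{at level} $\rho$ if
\[
|Z^I\partial_s^a\partial_\vartheta^bF|\leq C_{I,a,b}\,\epsilon\,\rho^{|I|}L^a\quad\text{for all }I,a,b.
\]
This is preserved when $\rho$ increases. Let $\langle F\rangle$ be the mean of $F$ in $\vartheta$, and $\overline F$ its mean in $(s,\vartheta)$. We write $\partial_s^{-1}$ and $\partial_\vartheta^{-1}$ for the primitives with zero mean.

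A profile with $\langle F\rangle=0$ vanishes outside the region, so that
\[
TF:=(\lambda q)^{-1}\partial_\vartheta^{-1}F
\]
is again a profile with zero mean in $\vartheta$. Given a profile $\mc C$, write
\[
\mc D:=\Y+\ad\mc C=\lambda q\partial_\vartheta+\mc D',\qquad\mc D':=\X+\nu\partial_s+\ad\mc C.
\]
Then $\mc DT=1+\mc D'T$. Suppose that the family has level $\rho\leq\mu^2$ and that $\mc C=O(L^7)$. By \eqref{eq:q},
\begin{equation}\label{eq:costs}
T\text{ multiplies sizes by }L^{-11},\qquad\mc D'\text{ multiplies sizes by }L^7.
\end{equation}

\subsection{Proof of Proposition \ref{prop:stage}}
We construct by induction on $n=0,\dots,K$ a family of waves of level $\rho_n$, with arcs in $(0,2\pi n/K)$, and profiles $G_n,\Phi_n,E_n$ with
\[
G_n^*(\mc B+E)=\mc B+\Phi_n+E_n.
\]
Here $\Phi_n$ and $E_n$ take values in $\mc E(\g)$, and $G_n$ is a product of $3n$ exponentials of such profiles. The profile $\Phi_n$ does not depend on $v$ and is of the form $a\cos\vartheta+b\sin\vartheta$. The base supports of $G_n-\id$, $\Phi_n$ and $E_n$ lie within $n/\mu$ of $\mc K$, and at level $\rho_n$ we have
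\begin{equation}\label{eq:induction}
G_n^{\pm1}-\id=O(\mu^{-m/2}L^{-4}),\qquad\Phi_n=O(\mu^{-m/2}L^7),\qquad E_n=O(\mu^{-m-n}).
\end{equation}
For $n=0$ take the empty family, $G_0=\id$, $\Phi_0=0$ and $E_0=E$. Assume the construction is done for some $n<K$, and put $\epsilon:=\mu^{-m-n}\leq1$. In Steps 1--3 all sizes are taken at level $\rho_{n+1}$, and $\mc D,\mc D'$ are formed with the attenuation $\mc C$ that is being transformed.
\medskip

\emph{Step 1: cancelling the mean by new waves.} Apply Lemma \ref{lem:decomposition} to $\overline{E_n}/\epsilon$ with $\rho=\rho_n$. It gives at most $L$ indices $\alpha$, with
\begin{equation}\label{eq:mean}
\overline{E_n}=\epsilon\sum_\alpha c_\alpha q_{\xi_\alpha}^{-1}[Y_\alpha,Y_\alpha']+O(\epsilon/\mu).
\end{equation}
Divide $(2\pi n/K,2\pi(n+1)/K)$ into $\lceil L\rceil$ equal arcs, and assign to each $\alpha$ its own arc $J_\alpha$. Let $\phi_\alpha\in C^\infty_\comp(J_\alpha)$ be a rescaled real bump function such that $\phi_\alpha^2$ has mean one on $\mathbb T$. Then $\phi_\alpha=O(L^{1/2})$. Add these waves to the family, and set
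\[
\Psi:=\sqrt{2\lambda\epsilon}\,\sum_\alpha\phi_\alpha(s)\big(\chi_\alpha Y_\alpha\cos\vartheta+c_\alpha Y_\alpha'\sin\vartheta\big)=O(\epsilon^{1/2}L^7).
\]
In the last bound we used that for each $s$ at most one term is non-zero.

On the new arcs, $\mc C=\mc B+\Phi_n+E_n$ does not depend on $\vartheta$. Hence $\mc D'$ preserves the class of profiles that are supported there and have zero mean in $\vartheta$. We may therefore define
\[
W_1:=T\sum_{j=0}^{N-1}(-\mc D'T)^j\Psi,\qquad\text{so that}\qquad\mc DW_1=\Psi-(-\mc D'T)^N\Psi.
\]
By \eqref{eq:costs}, $\mc D'T$ multiplies sizes by $L^{-4}$. For $N$ large enough, depending only on $m$ and $K$, we get
\[
\mc DW_1=\Psi+O(\epsilon/\mu),\qquad W_1=O(\epsilon^{1/2}L^{-4}),\qquad W_1-T\Psi=O(\epsilon^{1/2}L^{-8}).
\]
Thus $[\mc DW_1,W_1]=[\Psi,T\Psi]+O(\epsilon/\mu)$, and the terms with $k\geq2$ in \eqref{eq:exp} add up to $O(\epsilon^{3/2}L^{-1})$. For any matrices $a$ and $b$,
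\[
[a\cos\vartheta+b\sin\vartheta,\ a\sin\vartheta-b\cos\vartheta]=-[a,b].
\]
Since the arcs are disjoint and $\chi_\alpha c_\alpha=c_\alpha$, it follows that
\[
\tfrac12[\Psi,T\Psi]=-\epsilon\sum_\alpha\phi_\alpha^2c_\alpha q_{\xi_\alpha}^{-1}[Y_\alpha,Y_\alpha']=O(\epsilon L^2).
\]
Set $\Phi_{n+1}:=\Phi_n+\Psi$. By \eqref{eq:exp},
\[
(e^{W_1})^*\mc C=\mc B+\Phi_{n+1}+F_1,\qquad F_1=E_n+\tfrac12[\Psi,T\Psi]+O(\epsilon/\mu).
\]
By \eqref{eq:mean} and the normalisation of $\phi_\alpha$, we have
\[
F_1=O(\epsilon L^2),\qquad\overline{F_1}=O(\epsilon/\mu).
\]

\emph{Step 2: removing the oscillation in $s$.} Put
\[
f:=\langle F_1\rangle-\overline{F_1},\qquad W_2:=-\nu^{-1}\partial_s^{-1}f=O(\epsilon L^{-4}).
\]
This profile is independent of $\vartheta$, so $\Y W_2=-f+\X W_2$. As $\mc B+F_1=O(L^2)$, formula \eqref{eq:exp} gives
\[
(e^{W_2})^*(\mc B+F_1)=\mc B+F_1-f+O(\epsilon L^{-2}).
\]
The remaining term $\Phi_{n+1}$ is conjugated by $e^{W_2}$. This changes it by $O(\epsilon L^3)$, and keeps its mean in $\vartheta$ equal to zero. Hence
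\[
(e^{W_2})^*(\mc B+\Phi_{n+1}+F_1)=\mc B+\Phi_{n+1}+F_2+O(\epsilon/\mu),
\]
where
\[
F_2:=F_1-\langle F_1\rangle+e^{-W_2}\Phi_{n+1}e^{W_2}-\Phi_{n+1}=O(\epsilon L^3),\qquad\langle F_2\rangle=0.
\]

\emph{Step 3: removing the oscillation in $\vartheta$.} The attenuation $\mc C$ obtained in Step 2 is $O(L^7)$. Put $W_3:=-TF_2=O(\epsilon L^{-8})$. By \eqref{eq:costs},
\[
\mc DW_3=-F_2+O(\epsilon L^{-1}),
\]
and the terms with $k\geq1$ in \eqref{eq:exp} add up to $O(\epsilon^2L^{-5})$. Therefore
\[
(e^{W_3})^*\mc C=\mc B+\Phi_{n+1}+E_{n+1},\qquad E_{n+1}=O(\epsilon/\mu).
\]
With $G_{n+1}:=G_ne^{W_1}e^{W_2}e^{W_3}$ we have \eqref{eq:induction} for $n+1$. All the operations used preserve $\mc E(\g)$ and are local in $y$. Base supports thus grow only through the $\chi_\alpha$, by at most $\mu^{-1}$. This completes the induction.
\medskip

\emph{Step 4: realisation.} Take $G:=G_K^\flat$, $\Phi:=\Phi_K^\flat$ and $E':=E_K^\flat$. By \eqref{eq:q} we have $|\xi_\alpha|\leq C\mu^2$. The chain rule then shows that a profile of size $O(\epsilon)$ at level $\rho_K=\mu^2$ has a realisation of size $O_{L^{13}}(\epsilon)$. Since $L^{13}=\mu^\kappa$, the first three estimates follow from \eqref{eq:induction}.

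For the last one, write $\Phi=\sum_\pm a_\pm(t,x)e^{\pm i\lambda t}$, where the factors $e^{\pm i\lambda\xi_\alpha\cdot x}$ are included in $a_\pm$. Then $|\partial_t^ja_\pm|\leq C_jL^{7+7j}$, and $a_\pm$ are supported in a fixed bounded set. Integrating by parts twice in $t$ gives $|\partial_t^{-1}\Phi|\leq C(L^{-5}+L^{-10}+L^{-3})$. This completes the proof. \qed

\section{The iteration}\label{sec:iteration}

In this section we prove Theorem \ref{thm:general}, in the local setting of \S\ref{ssec:local}. Let $\delta\in(0,1]$ and $\mc A_\delta:=\mc A+\delta E$. Constants may now depend on $\mc A$ and $E$, but not on $\delta$.

We consider pairs $(\Phi,F)$, where $\Phi\in C^\infty_\comp(\Omega,\g)$ and $F\in\mc E(\g)$ has compact base support in $\Omega$. Set
\[
N_k(\Phi,F):=1+\|\Phi\|_k+\|F\|_k,\qquad K_m:=16\kappa(m+2),\qquad C_0:=1+\|E\|_0.
\]
Call the pair \emph{$(m,\mu)$-good} if
\[
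\|\Phi\|_0\leq\mu,\qquad\|F\|_0\leq C_0\mu^{-m},\qquad N_{K_m}(\Phi,F)\leq\mu^{K_m/2}.
\]

\begin{lemma}\label{lem:step}
For each integer $m\geq0$ there is $\mu^*_m$ with the following property. Let $\mu\geq\mu_m^*$ and $\mu_+:=\mu^{8\kappa}$. Let $(\Phi,F)$ be $(m,\mu)$-good, with base supports at distance more than $\mu^{-1/2}$ from $\partial\Omega$. Then there are a pair $(\Phi_+,F_+)$ and an invertible $G\in\mc E$ with
\[
G^*(\mc A_\delta+\Phi+F)=\mc A_\delta+\Phi_++F_+,
\]
such that:
\begin{enumerate}
\item[1.] the base supports of $G-\id$, $\Phi_+$ and $F_+$ lie within $\mu^{-1/2}$ of the union of those of $\Phi$ and $F$;
\item[2.] $\|G^{\pm1}-\id\|_0+\|\partial_t^{-1}(\Phi_+-\Phi)\|_0\leq\mu^{-1/2}$;
\item[3.] $\|G^{\pm1}-\id\|_k+\|\Phi_+-\Phi\|_k\leq\mu^{-1/2}$ whenever $m\geq2\kappa(k+1)+2$;
\item[4.] $\mu_+^{-k/2}N_k(\Phi_+,F_+)\leq C_{k,m}\,\mu^{-1}\cdot\mu^{-k/2}N_k(\Phi,F)$ for every $k\geq1$;
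\item[5.] $(\Phi_+,F_+)$ is $(m,\mu_+)$-good, and $\|F_+\|_0\leq\mu_+^{-m-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S=S_\mu$ be given by Lemma \ref{lem:smoothing} with $K=K_m$. Then $\mc B:=\mc A_\delta+S\Phi=O_\mu(\mu)$ and $SF=O_\mu(\mu^{-m})$, with constants that do not depend on the pair. Proposition \ref{prop:stage} with $K=K_m$ gives
\[
G^*(\mc B+SF)=\mc B+\Psi+E',
\]
where $\Psi$ is independent of $v$. Let $R:=(1-S)(\Phi+F)$. The required identity holds with
\[
\Phi_+:=\Phi+\Psi,\qquad F_+:=E'+G^{-1}RG-(1-S)\Phi.
\]
We have $F_+\in\mc E(\g)$, because $G$ is a product of exponentials of elements of $\mc E(\g)$.

For large $\mu_m^*$, Items 1--3 follow from the proposition. In Item 3 only finitely many $k$ occur, and for them the left hand side is at most $C\mu^{\kappa(k+1)-m/2}\leq C\mu^{-1}$.

For any $k\geq1$, the Leibniz rule and Lemma \ref{lem:smoothing} give $\|G^{-1}RG\|_k\leq C_{k,m}\mu^{\kappa k}N_k(\Phi,F)$. Since also $\|\Psi\|_k+\|E'\|_k\leq C_{k,m}\mu^{2\kappa k}$, we obtain
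\[
N_k(\Phi_+,F_+)\leq C_{k,m}\,\mu^{2\kappa k}N_k(\Phi,F).
\]
As $\mu_+^{k/2}=\mu^{4\kappa k}$, this proves Item 4.

Finally, Lemma \ref{lem:smoothing} and the last condition in the definition of a good pair give
\[
\|F_+\|_0\leq C\mu^{-K_m}N_{K_m}(\Phi,F)\leq C\mu^{-K_m/2}=C\mu_+^{-m-2}.
\]
Also $\|\Phi_+\|_0\leq\mu+C\mu^\kappa$. Together with Item 4 for $k=K_m$, this gives Item 5 for large $\mu_m^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Put $\Phi_0:=0$ and $F_0:=-\delta E$, so that $\mc A=\mc A_\delta+\Phi_0+F_0$. For Item 1 take $m_0:=0$ and $\delta=1$. For Item 2 take $m_0:=2\kappa(k+1)+2$ and any $\delta\leq\mu_0^{-m_0}$. In both cases $(\Phi_0,F_0)$ is $(m_0,\mu_0)$-good if $\mu_0\geq\mu^*_{m_0}$ is large enough. Let $\mu_{j+1}:=\mu_j^{8\kappa}$. By increasing $\mu_0$, we make $\sum_j\mu_j^{-1/2}$ as small as we wish, and in particular smaller than the distance from the base support of $E$ to $\partial\Omega$.

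Given an $(m_j,\mu_j)$-good pair $(\Phi_j,F_j)$ with $\mu_j\geq\mu^*_{m_j}$, apply Lemma \ref{lem:step} to get $G_j$ and $(\Phi_{j+1},F_{j+1})$. If the new pair is $(m_j+1,\mu_{j+1})$-good and $\mu_{j+1}\geq\mu^*_{m_j+1}$, set $m_{j+1}:=m_j+1$. Otherwise set $m_{j+1}:=m_j$. By Items 1 and 5 of the lemma the process continues indefinitely, and all base supports stay in one compact subset of $\Omega$.

We claim that $m_j\to\infty$. If not, then $m_j=m$ for all large $j$. Item 4 of the lemma, with $k=K_{m+1}$, then shows that $\mu_j^{-k/2}N_k(\Phi_j,F_j)\to0$. By Item 5, the pair $(\Phi_j,F_j)$ is $(m+1,\mu_j)$-good for all large $j$. This contradicts the rule defining $m_j$.

By Item 3 of the lemma, $\sum_j(\|G_j^{\pm1}-\id\|_k+\|\Phi_{j+1}-\Phi_j\|_k)$ is therefore finite for every $k$. So $\Phi_j$ converges in $C^\infty$ to some $\Phi\in C^\infty_\comp(\Omega,\g)$. Likewise, the products $G_0G_1\cdots G_j$ and their inverses converge in $C^\infty$ to some $G\in\mc E$ and its inverse. We have
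\[
(G_0G_1\cdots G_j)^*\mc A=\mc A_\delta+\Phi_{j+1}+F_{j+1},
\]
and $\|F_j\|_0\to0$, so in the limit $G^*\mc A=\mc A+\delta E+\Phi$. The required bounds follow by summing Items 2 and 3 of the lemma, once $\mu_0$ is large.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

We return to a general manifold $(M,g)$, and identify a connection $A$ with the attenuation $A(\partial_t+iv)$. Note that $G^*B=A$ holds if and only if $G^{-1}$ solves \eqref{eq:transport}. Except in Item 3 of Theorem \ref{thm:consequences}, the parameter $\beta\geq0$ is arbitrary in the next two proofs. The solutions they produce thus satisfy \eqref{eq:transport} on all of $\R\times S^\beta M$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $(\h,\g)=(\mathfrak{gl}_r(\C),\mathfrak{sl}_r(\C))$, or $(\mathfrak u(r),\mathfrak{su}(r))$ in the unitary case. Apply Item 1 of Theorem \ref{thm:general} with $\mc A=B$ and $E=A-B$. As $(\Phi\,dt)(\partial_t+iv)=\Phi$, this gives $G^*B=A+\Phi\,dt$.
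\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:consequences}]
\emph{Item 1.} Let $\g:=[\h,\h]$. In both cases this is a non-zero semisimple ideal, and it contains a skew-Hermitian $Y\neq0$. Shrink $\Omega$ to a small neighbourhood of a point $y_0$, in coordinates with $x(y_0)=0$. Let $\chi\in C^\infty_\comp(\Omega,\R)$ equal one near $y_0$, and put $a:=\chi x_1Y\,dx_2$. By Item 2 of Theorem \ref{thm:general}, for small $\delta>0$ there is a connection
\[
A=B+\delta a+\Phi\,dt\ \sim_\Omega\ B
\]
as close to $B$ in $C^k$ as we wish. Let $R_A$ denote the curvature of $A$ evaluated on $(\partial_{x_1},\partial_{x_2})$ at $y_0$. It does not involve $\Phi$, and $R_A=R_B+\delta Y$. Since $\Tr Y^2<0$,
\[
\Tr R_A^2-\Tr R_B^2=2\delta\Tr(R_BY)+\delta^2\Tr Y^2\neq0
\]
for small $\delta>0$. As $\Tr R_A^2$ is gauge invariant, $A$ and $B$ are not gauge equivalent.

\emph{Item 2.} Take $\h=\g=\mathfrak{su}(r)$ and $W\in C^\infty_\comp(\Omega,\g)$ with $e^W\not\equiv\id$. Apply Theorem \ref{thm:general} with $\mc A=(e^W)^*0$ and $E=-\mc A$. This gives $G_1$ such that $G:=e^WG_1$ satisfies $G^*0=\Phi$. If $\varepsilon$ is small, then $G\not\equiv\id$ on $\R\times SM$.

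Suppose that $\Phi\equiv0$. Then $\X G=0$, so $G$ is holomorphic on each leaf $\R\times\gamma$. It equals $\id$ for large $|t|$, hence everywhere, which is a contradiction. Finally, $(\X+\Phi)G^{-1}=0$, so $u:=\id-G^{-1}$ solves $(\X+\Phi)u=\Phi$.

\emph{Item 3.} Take $\beta=0$ and $\h=\g=\mathfrak{sl}_r(\C)$. Then $\mc E(\g)$ consists of all smooth trace-free functions, and Theorem \ref{thm:general} applies with $\mc A=F$ and $E=-F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weights}]
Use the preceding proofs with $\beta=1/c$. They give a solution $G$ of \eqref{eq:transport} on $\R\times S^\beta M$. Consider a leaf with $\zeta_1:=dt(\zeta)$ satisfying $|\zeta_1|\geq c$, and define $v\in TM\otimes\C$ along it by $\zeta=\zeta_1(\partial_t+iv)$. Since $\zeta$ is null, $g(v,v)=1$, and so $|\re v|^2=1+|\im v|^2$. Taking Hermitian norms gives
\[
2=|\zeta|^2=2|\zeta_1|^2(1+|\im v|^2).
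\]
Hence $|\im v|\leq\beta$. Both $\zeta$ and $v$ are parallel along the leaf. Restricting $G$ to the leaf with this choice of $v$, we therefore have $2\partial_{\bar z}G=\zeta_1\X G$. Also $2A(\partial_{\bar z})=\zeta_1A(\partial_t+iv)$, and likewise for $B$. So \eqref{eq:transport} implies \eqref{eq:leaf}. The last claim holds because $\re\zeta_1=w_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:DN}]
Let $G$ solve \eqref{eq:transport}, with $G-\id$ compactly supported over $D^\circ$. Then $A-B$ is compactly supported in $D^\circ$ as well. We use the semiclassical calculus \cite[Chapter 14]{Zworski}, with dual variables $(\tau,\xi)$. All quantisations are chosen to have kernels supported in a fixed compact subset of $D^\circ\times D^\circ$. Write
\[
P_A:=h^2e^{-t/h}\mc L_Ae^{t/h}=P_0+hQ_A.
\]
The operator $P_0$ is scalar, and the principal symbols of $P_0$ and $Q_A$ are
\[
p_0=(\tau-i)^2+|\xi|^2=(|\xi|-1-i\tau)(|\xi|+1+i\tau),\qquad q_A=-2i\big((\tau-i)A(\partial_t)+A(\xi^\sharp)\big).
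\]
Let $v:=\xi^\sharp/|\xi|$ and $a:=\chi(\tau,|\xi|)(G(t,x,v)-\id)$, where $\chi\in C^\infty_\comp(\R\times(0,\infty))$ equals one near $(0,1)$. Then, with a remainder bounded on $L^2$,
\[
P_A(\id+\Op(a))-(\id+\Op(a))P_B=h\Op(b)+O(h^2),
\]
where $b:=-iH_{p_0}a+q_A(\id+a)-(\id+a)q_B$ is a symbol of order one, compactly supported over $D^\circ$. Put
\[
U_t:=\partial_tG+A(\partial_t)G-GB(\partial_t),\qquad U_v:=XG+A(v)G-GB(v).
\]
Equation \eqref{eq:transport} says that $U_t=-iU_v$. Near $p_0^{-1}(0)=\{\tau=0,\,|\xi|=1\}$ we thus have
\[
b=-2i\big((\tau-i)U_t+|\xi|U_v\big)=-2i(|\xi|-1-i\tau)U_v.
\]
So $b/p_0$ is a smooth symbol of order $-1$, and $\Op(b)=\Op(b/p_0)P_B+O(h)$. Consequently
\[
P_A-P_B=-P_A\Op(a)+\big(\Op(a)+h\Op(b/p_0)\big)P_B+O(h^2).
\]
Apply this to $e^{-t/h}u_1$, which is annihilated by $P_B$, and pair with $e^{t/h}u_2$, which is annihilated by the formal adjoint of $P_A$. There are no boundary terms, so only the remainder contributes:
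\[
|\langle(\mc L_A-\mc L_B)u_1,u_2\rangle_{L^2(D)}|\leq C\|e^{-t/h}u_1\|_{L^2(D)}\|e^{t/h}u_2\|_{L^2(D)}.
\]
By Green's formula, the pairing on the left equals $\langle(\Lambda_A-\Lambda_B)u_1|_{\partial D},u_2|_{\partial D}\rangle$. Pairs that are not gauge equivalent exist by Item 1 of Theorem \ref{thm:consequences}. This completes the proof.
\end{proof}

\end{document}
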